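# Spectral flow equals Chern index: a short proof from the commutation relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faure's index formula says that the spectral flow of a family of semiclassical matrix operators on $\mathbb R^n$ equals the Chern index of an eigenbundle of the symbol over $\mathbb S^{2n}$. We prove it for every $n$ and every rank without an index theorem or Bott periodicity. The main step is an exact trace identity, obtained by differentiating one trace and expanding $(2-w-w^{-1})^n$. After it, only the leading term of the symbol calculus is needed.

## 1. Introduction

### The theorem

Write $y=(\mu,x,\xi)\in[-1,1]\times\mathbb R^{2n}$. Let $\hat a=\mathrm{Op}(a)$ be the Weyl quantization of $a(x,\xi)$ with parameter $\epsilon>0$, so that $\hat\xi_j=-i\epsilon\partial_{x_j}$. Let $\mathcal S$ be the Schwartz space.

The symbol class $S^m$ may be either of the following:

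- the class $S^m_{\rho,\delta}$ of [F], given by $|\partial_\xi^\alpha\partial_x^\beta a|\le C_{\alpha\beta}\Lambda^{m-\rho|\alpha|+\delta|\beta|}$, with $\Lambda=\langle\xi\rangle$ and $0\le\delta<\frac12<\rho\le1$;
- the class given by $|\partial^\alpha a|\le C_\alpha\Lambda^m$ with $\Lambda=\langle(x,\xi)\rangle$, which contains the linear examples of [F].

Let $H(y)=H_\mu(x,\xi)$ be a smooth function with Hermitian matrix values, such that $\{H_\mu\}$ is bounded in $S^m$ for some $m\ge0$. We assume:

**(G)** There is $C>0$ such that $H(y)$ has no eigenvalue in $[-C,C]$ when $|y|\ge1$.

**(E)** There are $M>0$ and a scalar $\chi\in C_c^\infty(\mathbb R^{2n})$ such that, for all $\mu$ and all small $\epsilon$, $\hat H_\mu$ is essentially self-adjoint on $\mathcal S$ and
$$\|\psi\|\le M\big(\|\hat H_\mu\psi\|+\|\hat\chi\psi\|\big),\qquad\psi\in\mathcal S.$$

Condition (G) is Faure's gap assumption. Condition (E) makes explicit the regularity at infinity that he uses to define the spectral index. It follows from (G) when the symbol has order zero, is elliptic, or is affine in $(x,\xi)$. For general unbounded symbols, (G) alone does not make the spectral index meaningful. These statements are proved in Section 6.

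The **spectral index** $\mathcal N$ is the net number of eigenvalues of $\hat H_\mu$ that cross $0$ upwards as $\mu$ goes from $-1$ to $1$.

Where $H(y)$ is invertible, let $p(y)$ be its negative spectral projection. Let $F=\operatorname{Ran}p$ over the unit sphere $\mathbb S^{2n}$. Choose unitary frames $s_\pm$ of $F$ over the hemispheres $\pm\mu\ge0$, and define the clutching function $g$ on the equator by $s_-=s_+g$. After adding or removing trivial summands, $g$ takes values in $U(n)$. Its first column is then a map $f:\mathbb S^{2n-1}\to\mathbb S^{2n-1}\subset\mathbb C^n$. Faure's **Chern index** is
$$\mathcal C=\frac{\deg f}{(n-1)!}.$$

We orient $\mathbb R^{2n}$ by $\mathrm{vol}=dx_1\wedge d\xi_1\wedge\dots\wedge dx_n\wedge d\xi_n$, and $\mathbb R^{2n+1}$ by $d\mu\wedge\mathrm{vol}$. Spheres are oriented as boundaries of balls.

**Theorem** (Faure [F, Theorem 2.7]). *For all small $\epsilon$, the index $\mathcal N$ is well defined and*
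$$\mathcal N=-\frac1{n!\,(2\pi i)^n}\int_{\mathbb S^{2n}}\operatorname{tr}\big(p\,(dp)^{2n}\big)=\mathcal C.\tag{1}$$

### Earlier proofs

Faure replaces $H$ by a normal form, identifies $\mathcal N$ with a Fredholm index, and quotes the Fedosov–Hörmander index theorem. Bal [B] uses the same theorem to compute the closely related interface conductivity. The difficulty then lies in that index theorem, for which three routes are relevant here.

- One can use Bott periodicity to reduce to a model operator, as in the appendix of [F].
- Fedosov [Fe] and Hörmander [H, §19.3] extract the index from higher-order terms in a trace expansion.
- Elliott, Natsume and Nest [ENN] use continuous fields of $C^*$-algebras and a cyclic cocycle built from commutators with $\hat x_j$ and $\hat\xi_j$. Its classical limit is the Chern character.

Melrose and Rochon [MR] study the adiabatic limit of the Fredholm determinant in the framework of Bott periodicity. Jezequel and Delplace [JD] give a physical derivation of the Chern number formula in all dimensions. They write the spectral flow as a winding number, move it to a shell in phase space, and expand semiclassically there using the commutation relations.

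### What is new

The new contribution is the proof, and in particular the elementary identity for loops in Lemma 1. It takes the place of the index theorem and applies directly to the spectral flow.

There is no passage to a Fredholm index and no model operator. We use no K-theory, cyclic cohomology or higher-order symbol expansion. We also use no result of [F]: the existence of $\mathcal N$, its independence of $\epsilon$, and the integrality of $\mathcal C$ all come out of the argument.

The idea of inserting commutators before taking the classical limit is due to [ENN]. Writing a spectral flow as the winding number of an exponential is standard; see [B, JD].

## 2. Tools

For operators, $O(\cdot)$ refers to the operator norm on $L^2$. We use the following basic facts about Weyl quantization [H, §§18.5–18.6], [DS, Chapters 7 and 9]. Each bound is controlled by finitely many seminorms of the symbols.

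**(W1)** For $a\in S^k$, the operator $\hat a$ is continuous on $\mathcal S$, with formal adjoint $\widehat{a^*}$. If $k=0$, then $\hat a=O(1)$. If $a\in S^k$ and $b\in S^{-k}$, then $\hat a\hat b=\widehat{ab}+O(\epsilon)$.

**(W2)** For $a,b\in C_c^\infty$, the kernel of $\hat a$ is a Schwartz function, the trace norm of $\hat a$ is $O(\epsilon^{-n})$, and
$$\operatorname{Tr}(\hat a\hat b)=(2\pi\epsilon)^{-n}\int\operatorname{tr}(ab)\,dx\,d\xi.$$

**(W3)** $\frac i\epsilon[\hat\xi_j,\hat a]=\mathrm{Op}(\partial_{x_j}a)$ and $-\frac i\epsilon[\hat x_j,\hat a]=\mathrm{Op}(\partial_{\xi_j}a)$.

A *loop* is a family of invertible operators $U_\mu$, $-1\le\mu\le1$, such that $U_{\pm1}=1$ and $U_\mu-1$ is continuous in trace norm. Let $\operatorname{wind}U\in\mathbb Z$ be the winding number of the Fredholm determinant $\det U_\mu$. It is invariant under homotopies of loops. For a smooth loop,
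$$2\pi i\operatorname{wind}U=\int_{-1}^1\operatorname{Tr}(U^{-1}\dot U)\,d\mu,\qquad\dot U=\partial_\mu U.\tag{2}$$

## 3. An exact identity

Let $\mathcal K$ be the space of operators whose kernels are Schwartz functions. It is an ideal in the algebra of operators on $\mathcal S$ generated by $1$, $\mathcal K$, the $\hat x_j$ and the $\hat\xi_j$.

We work with exterior forms in $dx_j,d\xi_j$ whose coefficients lie in this algebra, and we take traces coefficientwise. If one of two forms $P,Q$ has coefficients in $\mathcal K$, then
$$\operatorname{Tr}(PQ)=(-1)^{\deg P\deg Q}\operatorname{Tr}(QP).\tag{3}$$
For the unbounded generators, this follows by integrating the kernel over the diagonal, with an integration by parts for $\hat\xi_j$.

Put
$$A=\frac i\epsilon\sum_j(\hat\xi_j\,dx_j-\hat x_j\,d\xi_j),\qquad\Omega=\frac1{i\epsilon}\sum_jdx_j\wedge d\xi_j.$$
The form $\Omega$ is central, and the canonical commutation relations say that $A^2=\Omega$. Define numbers $\gamma_k$ by
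$$(2-w-w^{-1})^n=\gamma_0+\sum_{k=1}^n\gamma_k(w^k+w^{-k}).\tag{4}$$
In particular $\gamma_0=\binom{2n}n\ne0$.

**Lemma 1.** *Let $U$ be a loop such that $U-1$ is a smooth function of $\mu$ with values in $\mathcal K$. Put $\eta=U^{-1}\dot U$ and $\theta=U^{-1}[A,U]$. Then*
$$\int_{-1}^1\operatorname{Tr}(\eta\,\theta^{2n})\,d\mu=2\pi i\,\gamma_0\,\Omega^n\operatorname{wind}U.$$

*Proof.* With $Z=U-1$ we have $U^{-1}=1-Z+ZU^{-1}Z$, so $U^{-1}-1$ is also smooth with values in $\mathcal K$. Let $B=U^{-1}AU=A+\theta$. Then $B^2=\Omega$ and $\dot B=B\eta-\eta B$.

Put $X=AB$ and $Y=BA$. Then
$$XY=YX=\Omega^2,\qquad\theta^2=(B-A)^2=2\Omega-X-Y.$$
Thus $X$ and $Y$ multiply like $\Omega w$ and $\Omega w^{-1}$, and the expansion (4) gives
$$\theta^{2n}=\gamma_0\Omega^n+\sum_{k=1}^n\gamma_k\,\Omega^{n-k}(X^k+Y^k).\tag{5}$$

For $k\ge1$, the form $X^k-\Omega^k$ has coefficients in $\mathcal K$ and vanishes at $\mu=\pm1$. By (3) and the identity $BX^{k-1}A=Y^k$,
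$$\frac1k\frac d{d\mu}\operatorname{Tr}(X^k-\Omega^k)=\operatorname{Tr}\big(X^{k-1}A(B\eta-\eta B)\big)=\operatorname{Tr}\big((X^k+Y^k)\eta\big).$$
The right side therefore has integral zero. So only the first term of (5) contributes to $\int\operatorname{Tr}(\eta\,\theta^{2n})\,d\mu$, and (2) finishes the proof. ∎

Semiclassical traces have natural size $\epsilon^{-n}$, so evaluating (2) directly would take $n$ further orders of expansion. Lemma 1 multiplies the winding number by $\Omega^n$, which moves it to the leading order.

## 4. The spectral index is a winding number

Let $c=\min(C,\frac1{2M})$, and let $\Pi_\mu$ be the spectral projection of $\hat H_\mu$ for $[-c,c]$. The estimate (E) extends to the domain of the closure of $\hat H_\mu$, so
$$\|\psi\|\le2M\|\hat\chi\psi\|\qquad\text{for }\psi\in\operatorname{Ran}\Pi_\mu.\tag{6}$$
Summing the squares over an orthonormal basis gives $\operatorname{rank}\Pi_\mu\le4M^2\|\hat\chi\|_{\rm HS}^2$. This bound is finite and independent of $\mu$.

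**Lemma 2.** *Let $h\in C_c^\infty(-c,c)$ and $T_\mu=h(\hat H_\mu)$. Then:*

*(a) $T_\mu=\mathrm{Op}(h(H_\mu))+O(\epsilon)$, uniformly in $\mu$;*

*(b) for fixed small $\epsilon$, $T_\mu$ is norm continuous in $\mu$.*

*Proof.* (a) We omit $\mu$. For $a\in C_c^\infty$, the symbol $e^{itH}a$ has fixed compact support, and each of its derivatives grows at most polynomially in $t$. By (W1), for some $L$,
$$\frac d{dt}\Big(e^{-it\hat H}\mathrm{Op}(e^{itH}a)\Big)=ie^{-it\hat H}\Big(\mathrm{Op}(He^{itH}a)-\hat H\,\mathrm{Op}(e^{itH}a)\Big)=O(\epsilon\langle t\rangle^L).$$
Hence $e^{it\hat H}\hat a=\mathrm{Op}(e^{itH}a)+O(\epsilon\langle t\rangle^{L+1})$. Fourier inversion for $h$ gives the first formula below, and the second follows by taking adjoints:
$$T\hat a=\mathrm{Op}(h(H)a)+O(\epsilon),\qquad\hat\chi T=\mathrm{Op}(\chi h(H))+O(\epsilon).$$

Choose $a=1$ on the unit ball. By (G), $h(H)a=h(H)$. It remains to bound $T(1-\hat a)$. Its range lies in $\operatorname{Ran}\Pi$, so (6) and (W1) give
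$$\|T(1-\hat a)\|\le2M\|\hat\chi T(1-\hat a)\|=2M\big\|\mathrm{Op}\big(\chi h(H)(1-a)\big)\big\|+O(\epsilon)=O(\epsilon).$$

(b) For $\psi\in\mathcal S$, the vectors $\hat H_\mu\psi$ are bounded in $\mathcal S$, hence relatively compact in $L^2$. They are continuous in $\mu$ as distributions, and therefore in $L^2$. Continuity on a common core implies that $T_\mu$ and $T_\mu^*$ are strongly continuous [RS, Theorems VIII.25 and VIII.20].

Since $T_\nu(1-\Pi_\nu)=0$, the estimate (6) gives
$$\|T_\mu-T_\nu\|\le\|(T_\mu-T_\nu)\Pi_\nu\|+2M\|\hat\chi(T_\mu-T_\nu)\|.$$
Both terms tend to $0$ as $\mu\to\nu$, because $\Pi_\nu$ and $\hat\chi$ are compact. ∎

Thus the spectrum of $\hat H_\mu$ in $(-c,c)$ consists of finitely many eigenvalues, which vary continuously. Since $h(H_{\pm1})=0$, part (a) with $h=1$ on $[-c/2,c/2]$ shows that $\hat H_{\pm1}$ has no spectrum in that interval for small $\epsilon$. So $\mathcal N$ is well defined.

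Fix a smooth real function $\varphi$ equal to $-1$ on $(-\infty,-c/2]$ and to $0$ on $[c/2,\infty)$. Put
$$V_\mu=e^{2\pi i\varphi(\hat H_\mu)}.$$
Lemma 2 applies to $h=e^{2\pi i\varphi}-1$. The operator $V_\mu-1$ is norm continuous, has bounded rank, and vanishes at $\mu=\pm1$. Hence $V$ is a loop, and
$$\mathcal N=\operatorname{wind}V.\tag{7}$$

To check (7), cut $[-1,1]$ into intervals on each of which the spectrum avoids $\pm c'$ for some $c'\in(c/2,c)$. On such an interval, the eigenvalues $\omega_j(\mu)$ in $(-c',c')$ are continuous, and $\det V_\mu=\exp\big(2\pi i\sum_j\varphi(\omega_j)\big)$. The function $\varphi_0=\varphi+1_{(-\infty,0)}$ is supported in $[-c/2,c/2]$, and
$$\sum_j\varphi(\omega_j)=\operatorname{Tr}\varphi_0(\hat H_\mu)-\#\{j:\omega_j<0\}.$$
Add the increments over all the intervals. Those of the first term telescope to $0$, and those of the second add up to $\mathcal N$.

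## 5. Proof of the theorem

**Step 1: replace $V$ by a quantized symbol.** Choose $r_0\in(0,1)$ such that $H(y)$ is invertible for $|y|\ge r_0$. Let $\tau$ be a smooth real function of $|y|$, equal to $0$ near $\{|y|\le r_0\}$ and to $1$ on $\{|y|\ge1\}$. Set
$$u_s=\exp\Big(2\pi i\big((1-s)\varphi(H)-s\tau p\big)\Big),\qquad0\le s\le1.$$
These symbols are smooth and unitary. They equal $1$ for $|y|\ge1$, since $\varphi(H)=-p$ there.

By (W1), for small $\epsilon$ all the operators $\hat u_s$ are invertible, with inverse $\mathrm{Op}(u_s^{-1})+O(\epsilon)$. By (W2), they form a homotopy of loops. By Lemma 2(a), $\hat u_0=V+O(\epsilon)$, so the segment from the unitary $V$ to $\hat u_0$ is also a homotopy of loops. Therefore
$$\mathcal N=\operatorname{wind}U,\qquad\text{where }U=\hat u,\quad u=e^{-2\pi i\tau p}.$$

**Step 2: take the leading term of Lemma 1.** Let $d'$ be the differential in $(x,\xi)$. By (W3), $[A,U]=\mathrm{Op}(d'u)$. So (W1) gives
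$$\theta^{2n}U^{-1}=\mathrm{Op}\big((u^{-1}d'u)^{2n}u^{-1}\big)+O(\epsilon).$$
Multiply by $\dot U=\mathrm{Op}(\dot u)$, take the trace, and use (W2):
$$(2\pi\epsilon)^n\operatorname{Tr}(\eta\,\theta^{2n})=\Big(\int_{\mathbb R^{2n}}\operatorname{tr}\big(u^{-1}\dot u\,(u^{-1}d'u)^{2n}\big)+O(\epsilon)\Big)\mathrm{vol}.$$
Cyclicity of the matrix trace gives
$$\operatorname{tr}(u^{-1}du)^{2n+1}=(2n+1)\,d\mu\wedge\operatorname{tr}\big(u^{-1}\dot u\,(u^{-1}d'u)^{2n}\big).$$
Also $(2\pi\epsilon)^n\Omega^n=n!\,(-2\pi i)^n\,\mathrm{vol}$. Lemma 1 thus becomes
$$2\pi i\,\gamma_0\,n!\,(-2\pi i)^n\,\mathcal N=\frac1{2n+1}\int_{|y|\le1}\operatorname{tr}(u^{-1}du)^{2n+1}+O(\epsilon).\tag{8}$$

**Step 3: compute the integral.** We have $u=1$ for $|y|\le r_0$. Elsewhere $u=1+(w-1)p$ with $w=e^{-2\pi i\tau}$, so
$$u^{-1}du=-2\pi i\,p\,d\tau+\beta,\qquad\beta=(w-1)\,u^{-1}dp.$$
Differentiating $p^2=p$ shows that $dp$ exchanges the range and the kernel of $p$. Hence odd powers of $dp$ and of $\beta$ have trace zero. For the same reason $u^{-1}dp\,u^{-1}=w^{-1}dp$, and so $\beta^2=-(2-w-w^{-1})(dp)^2$. It follows that
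$$\frac1{2n+1}\operatorname{tr}(u^{-1}du)^{2n+1}=-2\pi i\,(-1)^n\,(2-w-w^{-1})^n\,d\tau\wedge\operatorname{tr}\big(p(dp)^{2n}\big).$$

The form $\operatorname{tr}(p(dp)^{2n})$ is closed, since $\operatorname{tr}(dp)^{2n+1}=0$. It therefore has the same integral $I$ over all the spheres $|y|=r$ with $r_0\le r\le1$. By (4), $\int_0^1(2-w-w^{-1})^n\,d\tau=\gamma_0$. So the right side of (8) is $-2\pi i(-1)^n\gamma_0I+O(\epsilon)$. The constant $\gamma_0$ cancels, leaving
$$\mathcal N=-\frac I{n!\,(2\pi i)^n}+O(\epsilon).$$
Since $\mathcal N$ is an integer and $I$ does not depend on $\epsilon$, the error is zero for small $\epsilon$. This is the first equality in (1).

**Step 4: compare the two definitions of the Chern index.** This step is classical and involves no operators. We use two textbook facts [MS, §14 and Appendix C]:

- If $R$ is $\frac i{2\pi}$ times the curvature of a connection, then $\det(1+R)$ represents the total Chern class. This class is unchanged by trivial summands.
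- For a bundle of complex rank $n$ over a closed oriented $2n$-manifold, $c_n$ is the Euler class. Its integral is the signed number of zeros of a generic section.

For the connection $p\circ d$ on $F$ we have $R=\frac i{2\pi}p(dp)^2$. The classes $c_1,\dots,c_{n-1}$ vanish on $\mathbb S^{2n}$, so Newton's identity gives $[\operatorname{tr}R^n]=(-1)^{n-1}n\,c_n(F)$. Hence
$$-\frac I{n!\,(2\pi i)^n}=\frac{(-1)^{n-1}}{n!}\int_{\mathbb S^{2n}}\operatorname{tr}R^n=\frac1{(n-1)!}\int_{\mathbb S^{2n}}c_n(F).$$

To compute the last integral, we may take $F$ of rank $n$. The first vector of the frame $s_-$ is a section without zeros on $\{\mu\le0\}$. On the equator, its coordinates in the frame $s_+$ are $f$. The hemisphere $\{\mu\ge0\}$ projects onto the unit ball of $\mathbb R^{2n}$ preserving orientation, so a generic extension of this section has $\deg f$ zeros, counted with sign. Thus $\int c_n(F)=\deg f$, and (1) is proved. ∎

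## 6. The condition at infinity

This section justifies the statements about (E) made in the introduction. It is not used in the proof above.

**It is contained in Faure's construction of $\mathcal N$.** In [F], the operator $\hat H_\mu$ is taken to be self-adjoint. Its spectrum near $0$ is shown to be discrete by using that $\mathrm{Op}(H_\mu+k_\mu)$ has an $\epsilon$-independent gap around $0$, for a compactly supported smooth perturbation $k_\mu$ [F, proof of Theorem 2.2].

Any such gap gives $\|\psi\|\le\mathrm{const}\,(\|\hat H_\mu\psi\|+\|\hat k_\mu\psi\|)$. Take $\chi=1$ on the supports of the $k_\mu$. Then $\hat k_\mu=\hat k_\mu\hat\chi+O(\epsilon)$, and the estimate in (E) follows.

**It is automatic in the standard cases.** Assume (G). Take $\chi=1$ near the unit ball, and put
$$b=(1-\chi)H^{-1},\qquad b_\pm=(H\pm i)^{-1}.$$
Suppose that $H$ is elliptic, meaning that $\|H^{-1}\|\le\mathrm{const}\,\Lambda^{-m}$ for $|(x,\xi)|\ge1$. For $m=0$ this already follows from (G). Then $b$ and $b_\pm$ are bounded in $S^{-m}\subset S^0$, and (W1) gives
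$$\hat b\,\hat H=1-\hat\chi+O(\epsilon),\qquad(\hat H\pm i)\,\hat b_\pm=1+O(\epsilon).\tag{9}$$
The first formula gives the estimate in (E). The second shows that $(\hat H\pm i)\mathcal S$ is dense, so $\hat H$ is essentially self-adjoint.

Suppose instead that $H$ is affine in $(x,\xi)$, elliptic or not. By (G), the symbols $b$ and $b_\pm$ are bounded with all their derivatives. Composition with an affine symbol is the pointwise product plus $\epsilon$ times a constant-coefficient combination of first derivatives. So (9) holds again. This covers both physical models of [F], once the zero of energy in Matsuno's model is placed in a gap.

**It cannot simply be dropped.** Let $n=2$ and
$$H_\mu=\operatorname{diag}(-1,a),\qquad a=1+(2+\cos x_1)\,\xi_1^2\xi_2^2\in S^4_{1,0}.$$
Then (G) holds, because $a\ge1$. With $D_j=-i\partial_{x_j}$,
$$\hat a=1+\epsilon^4\,Q\otimes D_2^2,\qquad Q=D_1(2+\cos x_1)D_1+\tfrac14\cos x_1.$$
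The quadratic form of $Q$ on $1-t\cos x_1$, taken over one period, is $2\pi t^2-\pi t/2$. This is negative for $0<t<\frac14$. Cutting off over many periods shows that $Q$ has negative spectrum on $L^2(\mathbb R)$.

The essential spectrum of $D_2^2$ is $[0,\infty)$. Tensor products of Weyl sequences therefore put $0$ in the essential spectrum of every self-adjoint extension of $\hat H_\mu$, for every $\epsilon>0$. So $\mathcal N$ is undefined for this family.
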